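\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremmain}{Theorem}
\newtheorem{propositionmain}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\mH}{\mathcal H}
\newcommand{\mX}{\mathcal X}
\newcommand{\mY}{\mathcal Y}
\newcommand{\mT}{\mathcal T}
\newcommand{\mK}{\mathcal K}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\su}{\mathsf u}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1} \emph{#2}.}

\begin{document}

\title[A short proof of generic separation]{A short proof of generic separation for the inviscid two-dimensional Prandtl system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
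We give a short proof of the theorem of Collot, Ghoul and Masmoudi that the Van Dommelen--Shen singularity is the generic way for the inviscid Prandtl system to blow up away from the wall. The profile is a Weierstrass $\wp$ function of the normal variable. Using velocity and vorticity as Lagrangian coordinates, we show that the solution is this same function, up to a change of unknown and a bounded phase shift. All the estimates then come from one scalar integral. They hold with an explicit rate and an exactly self-similar displacement line. Genericity follows from Sard's theorem and the monotonicity of a Riccati equation. One side assertion of the original statement, the boundedness of the gradient at spatial infinity, is shown to be false without a further hypothesis, and is proved under such a hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the inviscid Prandtl system on $\mH=\RR\times[0,\infty)$,
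\begin{equation}\label{prandtl}
\left\{\begin{array}{l}
u_t+uu_x+vu_y=-p^E_x,\qquad u_x+v_y=0,\\[2pt]
v|_{y=0}=0,\qquad \lim_{y\to\infty}u(t,x,y)=u^E(t,x),\qquad u|_{t=0}=u_0.
\end{array}\right.
\end{equation}
The outer velocity $u^E(t,x)$ and pressure $p^E(t,x)$ are given for all $t\ge0$, and obey Bernoulli's law
\begin{equation}\label{bernoulli}
u^E_t+u^Eu^E_x=-p^E_x.
\end{equation}

\subsection{Background}

\subsubsection{Unsteady separation}
Van Dommelen and Shen \cite{VS80,VS82} discovered that an unsteady boundary layer can erupt in finite time. In Lagrangian variables the tangential position of the particles stays smooth but acquires a critical point, and incompressibility then sends fluid to $y=\infty$. Their formal analysis, developed in \cite{VC}, replaces this position by a cubic polynomial and obtains the normal position as an elliptic integral. The Eulerian approach of \cite{ESC,CSW} leads to a first order differential equation for the same profile. Viscosity is negligible at leading order in both descriptions.

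\subsubsection{Rigorous results}
For the viscous system, blow-up on an axis of symmetry is proved in \cite{EE,KVW} and described in \cite{CGIM}. Hong and Hunter \cite{HH} solved \eqref{prandtl} by characteristics. Collot, Ghoul and Masmoudi \cite{CGM} found the exact lifespan. They also proved, as their main result \cite[Theorem 2]{CGM}, that the Van Dommelen--Shen picture is generic for \eqref{prandtl}.

Theirs is the only proof of this result that we know. It cuts the level curves of the tangential position into as many as five arcs, and the physical plane into six zones. It then inverts the characteristics by separate perturbation arguments in these zones. Genericity is obtained from a case analysis of the zero set of the vorticity. We give a self-contained proof which needs none of these decompositions.

\subsection{Results}

\subsubsection{Solutions and their lifespan}
We keep the setting of \cite{CGM}. The class $\mathcal F^4$ consists of the solutions $(u^E,p^E_x)\in C^4([0,\infty)\times\RR)$ of \eqref{bernoulli} for which $u^E_x$ and $p^E_{xx}$ are bounded and tend to $0$ as $|x|\to\infty$, uniformly on bounded time intervals. One such outer flow is fixed throughout. The class $\mathcal E^4$ consists of the $u_0\in C^4(\mH)$ with bounded gradient such that
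\[
\lim_{|x|\to\infty}\ \sup_{y}|\pa_xu_0(x,y)|=0,\qquad u_0(\cdot,y)\to u^E(0,\cdot)\ \text{ in }C^1_{\rm loc}\ \text{ as }y\to\infty .
\]
Convergence in $\mathcal E^4$ means convergence in $C^4_{\rm loc}$ together with uniform convergence of the gradients.

For $(X,U,q)\in\RR^3$ consider the globally solvable system
\begin{equation}\label{newton}
\ddot x=-p^E_x(t,x),\qquad \ddot J=-p^E_{xx}(t,x)J,\qquad (x,\dot x,J,\dot J)(0)=(X,U,1,q).
\end{equation}
Let $\mT(X,U,q)\in(0,\infty]$ be the first zero of $J$. It is the blow-up time of $Q=\dot J/J$, which solves the Riccati equation $\dot Q=-Q^2-p^E_{xx}$. We label particles by their initial position $z=(X,Y)$ and set
\[
\omega(z)=u_{0Y}(z),\qquad \theta(z)=\mT\big(X,u_0(z),u_{0X}(z)\big),\qquad Z=\{\omega=0,\ Y>0\},
\]
\[
T_a=\inf_Z\theta,\qquad T_b=\inf_{\{Y=0\}}\theta,\qquad T=\min(T_a,T_b).
\]
The data which blow up away from the wall form the set
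\[
\mathcal B=\{u_0\in\mathcal E^4:\ T<\infty,\ T<T_b\}.
\]
We shall reprove the part of \cite[Theorem 1]{CGM} that we need.

\begin{propositionmain}\label{pr:exist}
For $u_0\in\mathcal E^4$, system \eqref{prandtl} has a solution $u\in C^3([0,T)\times\mH)$. It is the only $C^1$ solution whose characteristics neither reach infinity nor come from it before time $T$, as is automatic when $\nabla u$ is bounded. If $u_0\in\mathcal B$, then $u$ extends to a $C^3$ function on $[0,T]\times\mH$.
\end{propositionmain}

\subsubsection{The self-similar profile}
Let $p^*=4\Gamma(1/4)^4/(9\pi^3)$; this value is only a normalisation. Let $a(\mX,b)$ be the real root of $a+p^{*2}a^3+b^2=\mX$. The profile of \cite{CGM} is defined by
\begin{equation}\label{defTheta}
\Theta(\mX,\mY)=-a(\mX,b),\qquad\text{where}\quad \mY=\int_{-\infty}^b\frac{db'}{1+3p^{*2}a(\mX,b')^2}.
\end{equation}
Its domain is $0<\mY<2\mY^*(\mX)$, where $2\mY^*(\mX)$ is the same integral taken over $\RR$. For $\mu,\nu>0$ and $\iota=\pm1$ put
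\[
\Theta_{\mu,\nu,\iota}(\mX,\mY)=\iota\mu\,\Theta(\iota\mX/\mu,\mY/\nu),\qquad \mY^*_{\mu,\nu,\iota}(\mX)=\nu\,\mY^*(\iota\mX/\mu).
\]

\subsubsection{The generic singularity}

\begin{theoremmain}[Generic separation]\label{th:main}
There is a dense open subset $\mathcal G$ of $\mathcal B$ with the following property. For each $u_0\in\mathcal G$ there exist $\mu,\nu>0$, $\iota=\pm1$ and $x^*\in C^4([0,T])$ such that, with
\begin{equation}\label{ystar}
\tau=T-t,\qquad \xi=x-x^*(t),\qquad u^*=\dot x^*,\qquad y^*(t,x)=\frac{2}{\tau^{1/4}}\,\mY^*_{\mu,\nu,\iota}\Big(\frac{\xi}{\tau^{3/2}}\Big),
\end{equation}
the statements below hold. The displacement line $y^*$ is of class $C^4$, and $y^*\approx(\tau^{3/2}+|\xi|)^{-1/6}$.
\begin{itemize}
\item[(i)] \emph{Location of the singularity.} For all $\epsilon,m>0$, $\nabla u$ is bounded on the part of $\{0\le t\le T,\ |\xi|\ge\epsilon\}$ occupied by the particles with $|z|\le m$. In particular it is bounded on the bounded parts of this set. It is bounded on the whole set provided that
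\begin{equation}\label{extra}
p^E_{xxx}\in L^\infty([0,T]\times\RR)\qquad\text{and}\qquad u_{0XX},\ Yu_{0Y}\in L^\infty(\mH).
\end{equation}

\item[(ii)] \emph{Self-similarity.} For $0\le t<T$, $|\xi|\le1$ and $0<y<y^*$, write
\[
u=u^*(t)+\tau^{1/2}\,\Theta_{\mu,\nu,\iota}\big(\xi/\tau^{3/2},\tau^{1/4}y\big)+R,\qquad D=y^*-y,\qquad d=\min(y,D).
\]
Then
\begin{equation}\label{mainest}
|R|+d\,|R_y|\lesssim\frac{1}{d^2(1+d)},\qquad |R_x|\lesssim\frac{(y^*)^7}{D^3(1+d)}.
\end{equation}

\item[(iii)] \emph{Near the displacement line.} Fix $c\in(0,1)$. If moreover $y\ge cy^*$, then
\[
u=u^*(t)+\frac{\iota\mu\nu^2}{p^{*2}D^2}+\tilde R,\qquad
D^2|\tilde R|+D^3|\tilde R_y|+\frac{D^3}{(y^*)^7}|\tilde R_x|\lesssim\frac1{1+D}+\Big(\frac D{y^*}\Big)^4 .
\]

\item[(iv)] \emph{Reconnections.} There are $f\in C^3([0,\infty))$ and $g\in C^3(\RR)$ such that for every $K>0$, as $(t,x)\to(T,x^*(T))$,
\[
\sup_{y\le K}|u(t,x,y)-f(y)|\to0,\qquad \sup_{y\ge y^*-K}|u(t,x,y)-g(y-y^*)|\to0 .
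\]
As $y\to+\infty$, both $f(y)$ and $g(-y)$ equal $u^*(T)+\iota\mu\nu^2p^{*-2}y^{-2}+O(y^{-3})$, while $g(y)\to u^E(T,x^*(T))$.
\end{itemize}
\end{theoremmain}

We compare this statement with \cite[Theorem 2]{CGM}.

\smallskip\noindent\emph{1.} Put $\mX=\xi/\tau^{3/2}$, $\mY=\tau^{1/4}y$, $\mathcal D=\tau^{1/4}D$, $\tilde u=\tau^{-1/2}R$ and $\eta=y^{-1}+D^{-1}$. Since $\tau^{1/4}y^*\approx(1+|\mX|)^{-1/6}$, estimate \eqref{mainest} gives
\[
|\tilde u|\lesssim(\mY^{-2}+\mathcal D^{-2})\eta,\qquad
|\pa_\mX\tilde u|\lesssim(1+|\mX|)^{-7/6}\mathcal D^{-3}\eta,\qquad
|\pa_\mY\tilde u|\lesssim(\mY^{-3}+\mathcal D^{-3})\eta .
\]
These bounds and (iii) imply those of \cite{CGM}, with the value $1$ for the unspecified exponent $\kappa>0$ there. The asymptotic formula for $y^*$ in \cite{CGM} holds here with no error term. The sign $\iota$ in (iii) and (iv) is not displayed in \cite{CGM}, where the proof is written for $\iota=1$.

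\smallskip\noindent\emph{2.} There is one assertion that we do not prove as printed. In \cite{CGM}, $\nabla u$ is said to be bounded on the whole of $\{|\xi|\ge\epsilon\}$, without \eqref{extra}. This is false: Lemma \ref{lem:counter} shows that for $u^E=p^E_x=0$ it fails on a dense subset of $\mathcal B$. The cause is an oscillation of the datum at $x=\infty$, unrelated to the singularity. Our density argument uses only compactly supported perturbations. Hence the statement with the global bound holds on a dense open subset of the data in $\mathcal B$ that satisfy \eqref{extra}.

\subsection{Ideas of the proof and plan of the paper}
At a fixed time, the height $y$ of a particle is the time needed to reach it from the wall, along the flow whose Hamiltonian is the tangential position. This is the Lagrangian method of \cite{VS80,VC,CGM}, which Section \ref{sec:exist} recalls. The profile equation of \cite{ESC,CSW} becomes, after normalisation,
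\[
\xi=\tfrac14W_y^2-W^3-\tau W.
\]
So $W$ is a $\wp$ function, and the bounds we need on it follow from homogeneity (Section \ref{sec:profile}).

Section \ref{sec:generic} shows that $\theta|_Z$ generically has a single, nondegenerate minimum. Near the minimising particle, the velocity $w=u-u^*$ and the vorticity $\omega=u_y$ are coordinates. In Section \ref{sec:proof} we adjust them to coordinates $A\simeq w$ and $B\simeq\omega$ in which the relation $\xi=\frac14B^2-A^3-\tau A$ is exact. Each vertical line is then parametrised by $(A,B)=(W,W_y)(s)$, and $dw=\omega\,dy$ gives $dy/ds=1+O(s^{-2})$. The main point is that this error is integrable, so that $y=s+O(1)$. Only a monotone function of one variable remains to be inverted.

This normal form of a cusp, with a nonconstant area form, is classical for analytic or smooth integrable systems; see \cite{BGK,KM}. It is usually deduced from the versality theorem. We need it only for $\tau\ge0$, where it amounts to solving a monotone cubic equation, and $C^4$ data suffice. Appendix \ref{ap} treats the gradient at spatial infinity.

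\subsection*{Notations}
The symbols $\lesssim$, $\approx$ and $O(\cdot)$ hide constants that may depend on the datum, the outer flow and the parameters already fixed. The Poisson bracket is $\{f,g\}=f_Xg_Y-f_Yg_X$. We fix a smooth $\chi\ge0$ on $\RR^2$, equal to $1$ near $0$ and supported in the disc of radius $1/4$.

\section{Construction of the solution}\label{sec:exist}

Let $\sx(t,z)$ be the solution $x$ of \eqref{newton} with $U=u_0(z)$, and let $\su=\pa_t\sx$. These functions are $C^4$ on $[0,\infty)\times\mH$, and their gradients in $z$ are bounded on bounded time intervals. The derivative $\sx_X$ is the solution $J$ with $q=u_{0X}$, so its first zero is $\theta(z)$. Differentiating in time shows that $\{\sx,\su\}$ is constant, and $\sx_Y$ solves the equation of $J$ with data $(0,\omega)$. Therefore
\begin{equation}\label{bracket}
\{\sx,\su\}=\omega,\qquad\text{and}\qquad \sx_Y=\su_Y=0\ \text{ wherever }\omega=0 .
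\end{equation}
In particular,
\begin{equation}\label{critical}
\nabla\sx(t,z)=0\quad\Longrightarrow\quad\omega(z)=0\ \text{ and }\ \theta(z)\le t.
\end{equation}

\begin{lemma}\label{lem:far}
The following hold uniformly for $t$ in a bounded interval. The coordinate $X$ is bounded wherever $\sx$ is. Outside a compact set of labels, $\sx_X\ge c>0$. Finally, $\su-u^E(t,\sx)\to0$ as $Y\to\infty$ with $X$ bounded.
\end{lemma}

\begin{proof}
We have $p^E_x=o(|x|)$, and $u_0=o(|X|)$ uniformly in $Y$. Gronwall's lemma gives $\sx=X+o(|X|)$ as $|X|\to\infty$. Then $p^E_{xx}(t,\sx)\to0$ and $u_{0X}\to0$, so $\sx_X\to1$.

Now let $Y\to\infty$ with $X$ bounded. The data $(u_0,u_{0X})$ in \eqref{newton} approach $(u^E,u^E_x)(0,X)$. By \eqref{bernoulli}, the solution with the latter data satisfies $\dot x=u^E(t,x)$ and $J=\exp\int_0^tu^E_x$, which is bounded below. Continuous dependence concludes the proof.
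\end{proof}

Freeze $t<T_b$, and let $y\mapsto\varphi_t^y$ be the flow of the bounded $C^3$ field $(-\sx_Y,\sx_X)$. Along it $df/dy=\{\sx,f\}$. It preserves $\sx$, and it enters $\mH$ through the wall because $\sx_X>0$ there.

\begin{lemma}\label{lem:orbits}
Let $t<T_b$. Assume that $\sx(t,\cdot)$ has no local extremum, and at most one critical point $z_0$. Then every nonconstant orbit comes from the wall or from $z_0$, and goes to $Y=\infty$ or to $z_0$. No orbit goes from $z_0$ to $z_0$.
\end{lemma}

\begin{proof}
A level set contains no Jordan curve, since such a curve would enclose an extremum. This rules out periodic orbits and loops at $z_0$. A nonconstant orbit is a component of a level set with $z_0$ removed, so it is a closed submanifold of $\mH\setminus\{z_0\}$. Each of its ends thus lies on the wall, tends to $z_0$, or tends to infinity. In the last case $X$ stays bounded, by Lemma \ref{lem:far}. On the wall and near infinity $dY/dy=\sx_X>0$. Hence the wall can only be the initial end, and infinity only the final one.
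\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:exist}]
\step{1}{Existence} For $t<T_b$, the map $\sx(t,\cdot,0)$ is a diffeomorphism of $\RR$. Call its inverse $X_b(t,\cdot)$ and define
\begin{equation}\label{solution}
\gamma_t(x,y)=\varphi_t^y\big(X_b(t,x),0\big),\qquad u(t,x,y)=\su\big(t,\gamma_t(x,y)\big).
\end{equation}
These maps are $C^3$ on $[0,T_b)\times\mH$, which gives the last claim of the proposition. Differentiating $\sx(t,\gamma_t)=x$ in $x$ gives $\det(\pa_x\gamma_t,\pa_y\gamma_t)=1$. Moreover $\gamma_t$ is injective, since no orbit returns to the wall. Thus $(t,x,y)\mapsto(t,\gamma_t(x,y))$ is a diffeomorphism onto a relatively open set $\Omega\subset[0,T_b)\times\mH$. Its inverse has the form $(t,\sx,\sy)$, with $\sy\in C^3(\Omega)$. By \eqref{bracket},
\begin{equation}\label{uy}
u_y=\omega\circ\gamma_t .
\end{equation}

For $t<T$ there is no critical point, by \eqref{critical}. Lemma \ref{lem:orbits} then shows that $[0,T)\times\mH\subset\Omega$. So $(\sx,\sy)$ is a family of area preserving diffeomorphisms of $\mH$, equal to the identity at $t=0$. Its velocity field $(u,v)$ is divergence free and tangent to the wall. The momentum equation is the identity $\pa_t\su=-p^E_x(t,\sx)$. The condition at $y=\infty$ follows from Lemmas \ref{lem:far} and \ref{lem:orbits}.

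\step{2}{Uniqueness} We follow \cite{CGM}. Along a characteristic of any $C^1$ solution, $x(t)$ solves \eqref{newton}, so it is determined by the starting point. Then $y(t)$ is determined too, because $v_y=-u_x$ is continuous. If no characteristic escapes, the flow therefore consists of homeomorphisms of $\mH$ with first component $\sx$. They preserve area, being locally uniform limits of the flows obtained by mollifying the stream function $\int_0^yu$, extended oddly in $y$. Composing with $\gamma_t$ gives an area preserving homeomorphism $(x,y)\mapsto(x,h(x,y))$ of $\mH$. Hence $\int_Ih(x,y)\,dx=|I|y$ for every interval $I$, that is, $h=y$. The solution is therefore \eqref{solution}.
\end{proof}

\section{The self-similar profile as an elliptic function}\label{sec:profile}

Since $\pa_ba=-2b/(1+3p^{*2}a^2)$, formula \eqref{defTheta} gives $\Theta_\mY=2b$. Hence $\Theta_\mY^2=4(\mX+\Theta+p^{*2}\Theta^3)$. The function $\Theta$ is strictly convex in $\mY$, and tends to $+\infty$ at both ends of $(0,2\mY^*)$. After rescaling, $w=\tau^{1/2}\Theta_{\mu,\nu,\iota}(\xi/\tau^{3/2},\tau^{1/4}y)$ solves
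\begin{equation}\label{profileode}
\xi=\frac{\iota\nu^2}{4\mu}\,w_y^2-\tau w-\frac{p^{*2}}{\mu^2}\,w^3 .
\end{equation}
For $(\mu,\nu,\iota)=(p^*,\sqrt{p^*},1)$ this is the equation $\wp'^2=4\wp^3-g_2\wp-g_3$ of Weierstrass. The profile and its displacement line \eqref{ystar} are then
\[
W(y)=\wp(y;g_2=-4\tau,\,g_3=-4\xi),\qquad L=\int_\alpha^\infty\frac{dA}{\sqrt{A^3+\tau A+\xi}},
\]
where $\alpha$ is the real root of the cubic. We use these formulas for all $\tau\ge0$, with $W=y^{-2}$ and $L=\infty$ at $(\tau,\xi)=0$. Elsewhere $W(L-y)=W(y)$.

We quote from \cite[Chapter XX]{WW} that $\wp-y^{-2}$ is, near $y=0$, a convergent power series in $y$ whose coefficients are polynomials in $(g_2,g_3)$. In our variables it reads
\begin{equation}\label{laurent}
W-y^{-2}=-\tfrac15\tau y^2-\tfrac17\xi y^4+O(y^6).
\end{equation}

\begin{lemma}\label{lem:wp}
The function $L$ is smooth away from $(\tau,\xi)=0$, with $L\approx(\tau^{3/2}+|\xi|)^{-1/6}$ and $|L_\xi|\lesssim L^7$. For fixed $c<1$, for $0<y\le cL$ and $k=0,1,2$,
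\[
|\pa_y^k(W-y^{-2})|\lesssim L^{-4}y^{2-k},\qquad |\pa_y^kW|\lesssim y^{-2-k},\qquad |\pa_y^kW_\xi|\lesssim y^{4-k}.
\]
\end{lemma}

\begin{proof}
The root $\alpha$ is simple, and the substitution $A=\alpha+r$ shows that $L$ is smooth. The scaling
\[
(\tau,\xi,y,W,L)\mapsto(\lambda^4\tau,\lambda^6\xi,y/\lambda,\lambda^2W,L/\lambda)
\]
preserves the definitions and all the claims. We may thus assume that $(\tau,\xi)$ lies in the compact set $\{L=1\}$. There $W-y^{-2}$ is jointly smooth in $(\tau,\xi,y)$ for $0\le y\le c$, by its series near $y=0$ and by the equation $W_{yy}=6W^2+2\tau$ elsewhere. The bounds follow from \eqref{laurent}.
\end{proof}

\section{Genericity of nondegenerate data}\label{sec:generic}

The zeros of $J$ in \eqref{newton} are simple. Hence $\mT:\RR^3\to(0,\infty]$ is continuous, and it is $C^3$ where it is finite. The Wronskian of $J$ and $\pa_qJ$ equals $1$, so $\pa_qJ=-1/\dot J$ at $t=\mT$. Consequently
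\begin{equation}\label{monotone}
\mT_q=\dot J(\mT)^{-2}>0\qquad\text{wherever }\mT<\infty,
\end{equation}
and $\mT$ is nondecreasing in $q$ everywhere.

\begin{definition}\label{def:nondeg}
A datum $u_0\in\mathcal B$ is \emph{nondegenerate} if $\theta=T$ at exactly one point $z_0=(X_0,Y_0)$ of $Z$, if $\omega_Y(z_0)\ne0$, so that $Z$ is a graph over $X$ near $z_0$, and if the restriction of $\theta$ to this graph has a positive second derivative at $X_0$.
\end{definition}

Two data that are close in $\mathcal E^4$ need not be uniformly close, and distant particles could change the lifespan. To control them, set $q^E(X)=u^E_x(0,X)$ and
\[
T_\infty=\sup_{\delta>0}\ \inf_{X,U}\ \mT\big(X,U,q^E(X)-\delta\big).
\]
This time depends only on the outer flow. We define $\mathcal G$ as the set of nondegenerate data with $T<T_\infty$.

\begin{lemma}\label{lem:generic}
The set $\mathcal G$ is open in $\mathcal E^4$ and dense in $\mathcal B$.
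\end{lemma}

\begin{proof}
\step{1}{Confinement} Let $u_0\in\mathcal E^4$ and $T_1<\min(T_b,T_\infty)$. We claim that there is a compact $\mK\subset\{Y>0\}$ such that
\begin{equation}\label{confine}
\theta>T_1\ \text{ on }\mH\setminus\mK,\quad\text{for all data close enough to }u_0 .
\end{equation}
Choose $\delta>0$ such that $\mT(X,U,q^E-\delta)>T_1$ for all $X,U$. By the definition of $\mathcal E^4$ and $\mathcal F^4$, $u_{0X}-q^E\to0$ as $|z|\to\infty$. So outside a fixed compact set all nearby data satisfy $u_{0X}\ge q^E-\delta$, and $\theta>T_1$ there by monotonicity. Within this compact set, $\theta>T_1$ near the wall by continuity. This proves \eqref{confine}.

\step{2}{Openness} Let $u_0^n\to u_0\in\mathcal G$, and apply Step 1 with some $T_1>T$. Near $z_0$ the sets $Z^n$ are graphs over $X$, and $\theta^n|_{Z^n}\to\theta|_Z$ in $C^2$. In particular $\limsup T^n\le T$. By \eqref{confine}, for large $n$ we have $T^n<T_1\le T_b^n$, and the minimisers of $\theta^n|_{Z^n}$ exist and lie in $\mK$. Their limit points minimise $\theta|_Z$, so they tend to $z_0$. Near $z_0$ the second derivative of $\theta^n|_{Z^n}$ is positive. The minimiser is therefore unique, and $u_0^n\in\mathcal G$.

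\step{3}{A stable zero of the vorticity} We turn to density. Starting from $u_0\in\mathcal B$, we make finitely many arbitrarily small perturbations in $C_c^\infty(\{Y>0\})$, without renaming the datum. They do not change $T_b$. We first obtain a point
\begin{equation}\label{z1}
z_1=(X_1,Y_1)\in Z\qquad\text{with}\qquad\theta(z_1)<\min(T_b,T_\infty).
\end{equation}
If $T<T_\infty$, such a point already exists.

Otherwise $T_\infty\le T<T_b$. By \eqref{monotone} and the bound on $p^E_{xx}$, there is $c>0$ such that $\mT_q\ge c$ when $\mT\le T_\infty+1$ and $|q|\le\|q^E\|_\infty+1$. For small $\delta>0$ choose $(X_1,U)$ with $\mT(X_1,U,q^E(X_1)-\delta)<T_\infty+c\delta$. Then $\mT(X_1,U,q)<T_\infty$ for $q=q^E(X_1)-2\delta$. Since $u_0(X_1,\cdot)$ has a limit, we can let $Y_1\to\infty$ along a sequence on which $\omega(z_1)\to0$. Add to $u_0$ the function
\[
\Big[U-u_0(z_1)+\big((q,0)-\nabla u_0(z_1)\big)\cdot(z-z_1)\Big]\,\chi\Big(\frac{z-z_1}{Y_1}\Big).
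\]
Its gradient is $O(\delta)+o(1)$ and its support escapes to infinity, so it is small in $\mathcal E^4$. The new datum has value $U$ and gradient $(q,0)$ at $z_1$, which gives \eqref{z1}.

In both cases, adding a small multiple of $(Y-Y_1)^2$, cut off near $z_1$, preserves \eqref{z1} and ensures $\omega_Y(z_1)\neq0$. This zero of $\omega$ persists under perturbation. Fix $T_1$ with $\theta(z_1)<T_1<\min(T_b,T_\infty)$, and take $\mK$ from Step 1. For all nearby data, $T<T_1\le\min(T_b,T_\infty)$, and
\[
S=\{z\in Z:\ \theta(z)=T\}
\]
is a nonempty compact subset of $\mK$.

\step{4}{Transversality} By Sard's theorem, the $C^3$ function $\omega$ has arbitrarily small regular values $\epsilon$. Subtract $\epsilon Y$ from $u_0$ near $\mK$, using a fixed cutoff. Then $\nabla\omega\ne0$ on $Z\cap\mK$. Suppose that $\omega_Y=0$ at a point of $S$. The curve $Z$ has a vertical tangent there, so minimality gives
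\[
0=\theta_Y=\mT_U\,\omega+\mT_q\,\omega_X=\mT_q\,\omega_X .
\]
By \eqref{monotone}, $\nabla\omega$ vanishes at that point, a contradiction. Thus $\omega_Y\ne0$ on $S$.

\step{5}{A single nondegenerate minimum} Choose $c,N>0$ such that $\mT_q\ge2c$ and $|\mT_U|\le cN$ near the compact set $(X,u_0,u_{0X})(S)$. Suppose that $\psi\in C^\infty_c(\{Y>0\})$ satisfies
\begin{equation}\label{psi}
\psi_Y=0\ \text{ and }\ \psi_X\ge N|\psi|\ \text{ near }S,\qquad \psi_X=0\ \text{ somewhere on }S.
\end{equation}
Add $\epsilon\psi$ to $u_0$, with $\epsilon>0$ small. On a fixed neighbourhood of $S$, $\omega$ is unchanged and $\theta$ increases by at least $c\epsilon\psi_X$. Where $\psi_X=0$ in this neighbourhood, $\theta$ is unchanged as well. By compactness, no point with $\omega=0$ and $\theta\le T$ appears in the rest of $\mK$. So $T$ is unchanged, and $S$ is replaced by $S\cap\{\psi_X=0\}$.

Pick $z_0\in S$, and apply this with $\psi=\sinh^3(N(X-X_0))$ near $S$. Afterwards $\theta-T\gtrsim(X-X_0)^2$ on $Z$ near $z_0$, and $S$ lies on the line $X=X_0$. Since $\omega_Y\ne0$ on $S$, the set $S$ is now finite. Apply the argument once more, with $\psi=0$ near $z_0$ and $\psi=X-X_0$ near the other points of $S$. Then $S=\{z_0\}$, and the datum belongs to $\mathcal G$.
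\end{proof}

\section{Self-similar separation}\label{sec:proof}

We now show that every nondegenerate datum satisfies the conclusions of Theorem \ref{th:main}, with
\[
x^*(t)=\sx(t,z_0),\qquad u^*(t)=\su(t,z_0).
\]
We also regard $\xi=\sx-x^*$ and $w=\su-u^*$ as functions of $(t,z)$.

\subsection{Velocity and vorticity as coordinates}
At $(T,z_0)$ we have $\su_X=\pa_t\sx_X\ne0$, because the zero of $\sx_X$ is simple. By \eqref{bracket}, the bracket $j=\{\omega,\su\}$ equals $-\omega_Y\su_X\neq0$ there. So $(\tau,w,\omega)$ are $C^3$ coordinates near $(T,z_0)$, in which the particle $z_0$ stays at $w=\omega=0$.

Write $\xi=F(\tau,w,\omega)$. The identity $\{\sx,\su\}=\omega$ becomes $F_\omega=\omega/j$. Integrating it gives
\begin{equation}\label{crocco}
\xi=G\,\omega^2-P(\tau,w),\qquad G=\int_0^1\frac{\sigma\,d\sigma}{j(\tau,w,\sigma\omega)},\qquad P=-F|_{\omega=0}.
\end{equation}
Here $G\in C^2$, $G(0)\ne0$ and $P(\tau,0)=0$.

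On $\{\omega=0\}$ we have $\sx_X=F_w\su_X$. Therefore $P_w=-\sx_X/\pa_t\sx_X$ is of class $C^3$, and Taylor's formula in time gives
\[
P_w=(\theta-t)+O\big((\theta-t)^2\big).
\]
For $w=0$ this is $\tau+O(\tau^2)$. For $\tau=0$ it is $3\beta w^2+O(|w|^3)$ with $\beta>0$, by Definition \ref{def:nondeg}. Hence
\begin{equation}\label{taylorP}
P_w=\tau+3\beta w^2+O(r^3),\qquad P_{ww}=6\beta w+O(r^2),\qquad r:=\tau^{1/2}+|w| .
\end{equation}

Comparing \eqref{crocco} with \eqref{profileode}, we define $(\mu,\nu,\iota)$ by
\[
p^{*2}/\mu^2=\beta,\qquad \iota\nu^2/(4\mu)=G(0).
\]
For $\lambda\ne0$ and $\ell>0$, the map $u\mapsto\lambda u(t,x/\lambda,y/\ell)$ is a symmetry of \eqref{prandtl}, once the outer flow is rescaled accordingly. It changes $(\beta,G(0))$ into $(\beta/\lambda^2,\ell^2G(0)/\lambda)$, and acts in the same way on the coefficients of \eqref{profileode}. We may therefore assume that
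\[
\beta=1,\qquad G(0)=\tfrac14,
\]
provided we prove (ii) and (iii) for $\xi$ in an arbitrary bounded interval. The profile is now $W$, with $y^*=L$ and $\iota\mu\nu^2/p^{*2}=1$.

\begin{lemma}\label{lem:normal}
For $\tau\ge0$ and $(\tau,w,\omega)$ small, define $A=A(\tau,w)$, $B$ and $M$ by
\[
A^3+\tau A=P(\tau,w),\qquad B=2\sqrt G\,\omega,\qquad M=2\sqrt G/A_w .
\]
Then
\begin{equation}\label{normal}
\xi=\tfrac14B^2-A^3-\tau A,\qquad A=w\,(1+O(r)),\qquad A_w=1+O(r).
\end{equation}
For small $\tau\ge0$, $(A,B)$ are $C^1$ coordinates whose range contains a fixed disc centred at $0$. On this disc $z$ and $M$ are continuous functions of $(\tau,A,B)$, and
\begin{equation}\label{M}
|M-1|\lesssim\tau^{1/2}+|A|+|B|,\qquad |\nabla_{A,B}\,z|+|\nabla_{A,B}M|\lesssim1\quad\text{for }\tau>0.
\end{equation}
\end{lemma}

\begin{proof}
The cubic $A^3+\tau A$ is increasing, so $A$ is well defined and continuous. The identity in \eqref{normal} is \eqref{crocco}. Since $\tau+3w^2\approx r^2$, \eqref{taylorP} gives
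\[
P_w=(\tau+3w^2)(1+O(r)),\qquad\text{hence}\qquad P=(\tau w+w^3)(1+O(r)).
\]
For $w\ne0$, the ratio $(A^3+\tau A)/(w^3+\tau w)$ lies between $A/w$ and $(A/w)^3$. Thus $A=w(1+O(r))$. Differentiating the equation of $A$ and using \eqref{taylorP}, we find for $r>0$
\[
A_w=\frac{P_w}{\tau+3A^2}=1+O(r),\qquad A_{ww}=\frac{P_{ww}-6AA_w^2}{\tau+3A^2}=O(1).
\]
Also $A_w=1$ at $r=0$. So $(w,\omega)\mapsto(A,B)$ is a $C^1$ map which fixes $0$, depends continuously on $\tau$, and has differential uniformly close to the identity. The remaining claims follow from the inverse function theorem and from $2\sqrt{G(0)}=1$.
\end{proof}

By \eqref{critical}, $z_0$ is the only critical point of $\sx(T,\cdot)$. By \eqref{normal}, it is not an extremum. Hence Lemma \ref{lem:orbits} applies at $t=T$.

\subsection{The phase shift}
Fix $s_0$ large, and then take $(\tau,\xi)$ small, so that $L\gg s_0$. For $s_0\le s\le3L/4$, let $\zeta_-(s)$ and $\zeta_+(s)$ be the labels with coordinates
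\[
\zeta_-(s):\ (A,B)=(W(s),W_y(s)),\qquad\qquad \zeta_+(s):\ (A,B)=(W(s),-W_y(s)).
\]
By Lemma \ref{lem:wp}, these points lie in the disc of Lemma \ref{lem:normal}, and $r+|B|\lesssim s^{-2}$ on them. By \eqref{normal}, they belong to the level set $\sx=x^*+\xi$. Let $M_\pm(s)$ be the value of $M$ at $\zeta_\pm(s)$. Then \eqref{M} and Lemma \ref{lem:wp} give, for $\tau>0$,
\begin{equation}\label{Mpm}
|M_\pm-1|\lesssim s^{-2},\qquad|\pa_\xi M_\pm|\lesssim s^4 .
\end{equation}
Along the flow $\varphi^y_t$ we have $dw=\omega\,dy$ by \eqref{bracket}, that is, $dA=B\,dy/M$. Since $dA=W_y\,ds$, we obtain
\begin{equation}\label{clock}
dy=M_-\,ds\ \text{ along }\zeta_-,\qquad dy=-M_+\,ds\ \text{ along }\zeta_+ .
\end{equation}
At $s=L/2$, where $B=0$, this holds by continuity. For $\tau>0$ we define the phase shifts $e_\pm$ by
\begin{equation}\label{defe}
\sy(t,\zeta_-(s))=s+e_-(s),\qquad L-\sy(t,\zeta_+(s))=s+e_+(s).
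\end{equation}

\begin{lemma}\label{lem:phase}
For small $(\tau,\xi)$ with $\tau>0$, and for $s_0\le s\le3L/4$,
\[
|e_\pm|\lesssim1,\qquad|\pa_se_\pm|\lesssim s^{-2},\qquad|\pa_\xi e_-|\lesssim s^5,\qquad|\pa_\xi e_+|\lesssim L^5 .
\]
Moreover $e_+(s_0)$ has a limit $e^0$ as $(\tau,\xi)\to0$.
\end{lemma}

\begin{proof}
At $(\tau,\xi)=0$, \eqref{clock} shows that the orbit of $\zeta_-(s_0)$ goes to $z_0$. By Lemma \ref{lem:orbits} it comes from the wall, so $(T,\zeta_-(s_0))\in\Omega$. Recall that $\sy$ is $C^3$ on the open set $\Omega$. Hence $e_-(s_0)$ has a limit as $(\tau,\xi)\to0$, and $\pa_\xi e_-(s_0)$ is bounded.

By \eqref{clock}, $\pa_se_\pm=M_\pm-1$. Since $\zeta_+(L/2)=\zeta_-(L/2)$, adding the two identities in \eqref{defe} gives $e_+(L/2)=-e_-(L/2)$. Thus
\[
e_-(s)=e_-(s_0)+\int_{s_0}^s(M_--1),\qquad e_+(s)=-e_-(L/2)+\int_{L/2}^s(M_+-1).
\]
The bounds now follow from \eqref{Mpm}. In $\pa_\xi e_+$, the moving point $L/2$ contributes $O(L^{-2}|L_\xi|)=O(L^5)$. As $(\tau,\xi)\to0$, the functions $M_\pm$ converge pointwise. Dominated convergence gives the limit $e^0$.
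\end{proof}

\subsection{Return to Eulerian variables}

\begin{proof}[Proof of Theorem \ref{th:main}]
The set $\mathcal G$ is open and dense by Lemma \ref{lem:generic}. The regularity and size of $y^*$ are given by Lemma \ref{lem:wp}.

\step{1}{Proof of (ii)} If $(\tau,\xi)$ is bounded and stays away from $0$, then $L\approx1$, and $u$ is bounded in $C^1$ for $y\le L$ by Proposition \ref{pr:exist}. In that case \eqref{mainest} follows from Lemma \ref{lem:wp} and $W(y)=W(L-y)$. So let $(\tau,\xi)$ be small. For $0<d\le L/2$ put
\[
w_-(d)=u(t,x,d)-u^*,\qquad w_+(d)=u(t,x,L-d)-u^*,\qquad R_\pm=w_\pm-W(d).
\]
We claim that
\begin{equation}\label{Rpm}
|R_\pm|+d\,|\pa_dR_\pm|\lesssim\frac1{d^2(1+d)},\qquad|\pa_\xi R_-|\lesssim(1+d)^3,\qquad|\pa_\xi R_+|\lesssim(1+d)^3+\frac{L^5}{(1+d)^3}.
\end{equation}

Let $d_0$ be a large constant, and assume first that $d\ge d_0$. By Lemma \ref{lem:phase}, the equation $s+e_\pm(s)=d$ has a unique solution $s=s_\pm\in[s_0,3L/4]$, and
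\[
s_\pm=d+O(1),\qquad\pa_ds_\pm=1+O(d^{-2}),\qquad|\pa_\xi s_-|\lesssim d^5,\qquad|\pa_\xi s_+|\lesssim L^5 .
\]
By \eqref{defe}, the solution is given by the exact formula
\[
A\big(\tau,w_\pm(d)\big)=W(s_\pm).
\]
We differentiate it, apply \eqref{normal} with $r\lesssim d^{-2}$, and use Lemma \ref{lem:wp} to replace $s_\pm$ by $d$:
\begin{align*}
w_\pm&=(1+O(d^{-2}))\,W(s_\pm)=W(d)+O(d^{-3}),\\
\pa_dw_\pm&=(1+O(d^{-2}))\,W_y(s_\pm)\,\pa_ds_\pm=W_y(d)+O(d^{-4}),\\
\pa_\xi w_\pm&=(1+O(d^{-2}))\big(W_\xi(s_\pm)+W_y(s_\pm)\,\pa_\xi s_\pm\big)=W_\xi(d)+O\big(d^3+d^{-3}|\pa_\xi s_\pm|\big).
\end{align*}
This is \eqref{Rpm} for $d\ge d_0$.

For $d\le d_0$, the function $w_-$ is bounded in $C^1$ by Proposition \ref{pr:exist}. To treat $w_+$, we follow the flow from $\zeta_+(s_0)$. By \eqref{defe},
\begin{equation}\label{top}
u(t,x,L+h)=\su\Big(t,\varphi_t^{\,h+s_0+e_+(s_0)}\big(\zeta_+(s_0)\big)\Big)\qquad\text{for all }h\ge-L.
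\end{equation}
For $h=-d$ the flow time is bounded, and so is $\pa_\xi\zeta_+(s_0)$. Thus $w_+$ and $\pa_dw_+$ are $O(1)$, and $\pa_\xi w_+=O(L^5)$ by Lemma \ref{lem:phase}. Together with Lemma \ref{lem:wp}, this proves \eqref{Rpm} for $d\le d_0$.

If $y\le L/2$, then $R=R_-(y)$ and $D\approx L\gtrsim1+d$. If $y\ge L/2$, then $D=d$ and $R=R_+(L-y)$, so $R_x=\pa_\xi R_++L_\xi\,\pa_dR_+$ with $|L_\xi|\lesssim L^7$. In both cases \eqref{Rpm} gives \eqref{mainest}.

\step{2}{Proof of (iii)} For $y\ge cL$ we have $d\approx D\le(1-c)L$. Moreover $\tilde R=R+E(D)$, where $E(D)=W(D)-D^{-2}$. The term $R$ is estimated by (ii). By Lemma \ref{lem:wp},
\[
|E|+D|\pa_DE|\lesssim D^2L^{-4},\qquad|\pa_\xi E+L_\xi\,\pa_DE|\lesssim D^4+L^3D\lesssim L^7D^{-3}(D/L)^4 .
\]
This proves (iii).

\step{3}{Proof of (iv)} Let $f=u(T,x^*(T),\cdot)$. Its regularity and the convergence for $y\le K$ follow from Proposition \ref{pr:exist}.

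Let $\zeta^0$ be the value of $\zeta_+(s_0)$ at $(\tau,\xi)=0$. By \eqref{clock}, its orbit comes from $z_0$. By Lemma \ref{lem:orbits}, this orbit is defined for all real times and goes to $Y=\infty$. So
\[
g(h)=\su\big(T,\varphi_T^{\,h+s_0+e^0}(\zeta^0)\big)
\]
belongs to $C^3(\RR)$. By \eqref{top} and Lemma \ref{lem:phase}, $u(t,x,L+h)\to g(h)$ locally uniformly in $h$.

Given $\epsilon>0$, Lemma \ref{lem:far} provides $Y_1$ such that $\sx_X>0$ and $|\su-u^E(t,\sx)|\le\epsilon$ when $Y\ge Y_1$ and $|\xi|\le1$. The limit orbit lies in $\{Y>Y_1\}$ at some $h=h_1$. For small $(\tau,\xi)$ the orbits in \eqref{top} do too, and they stay there for $h\ge h_1$ because $dY/dy=\sx_X>0$. Hence $g(h)\to u^E(T,x^*(T))$ as $h\to+\infty$, and the convergence to $g$ is uniform for $h\ge-K$.

Finally, let $(\tau,\xi)\to0$ in \eqref{Rpm} with $d$ fixed. Since $W(d)\to d^{-2}$, both $f(d)$ and $g(-d)$ equal $u^*(T)+d^{-2}+O(d^{-3})$.

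\step{4}{Proof of (i)} By Lemma \ref{lem:orbits}, the compact set $\{t\le T,\ |z|\le m,\ |\xi|\ge\epsilon\}$ is contained in $\Omega$. Its image under $(t,\sx,\sy)$ is a compact subset of $[0,T]\times\mH$, on which $\nabla u$ is bounded. Bounded subsets of $[0,T]\times\mH$ carry bounded labels, because $\gamma$ is continuous. The claim under \eqref{extra} is Lemma \ref{lem:global} below.
\end{proof}

\appendix

\section{The gradient at spatial infinity}\label{ap}

Let $u_0\in\mathcal B$ and $t\le T$. By Lemma \ref{lem:far}, there is $m$ such that $\sx_X\ge c>0$ whenever $|\sx|\ge m$ or $Y\ge m$. In this region we solve $\sx=x$ for $X=\Xi(t,x,Y)$, and use $(x,Y)$ as coordinates. Along the flow $dY/dy=\sx_X$. Combining this with \eqref{uy}, we get on $\Omega$
\begin{equation}\label{ux}
\pa_Y\sy=\Xi_x,\qquad u_x=\su_X\,\Xi_x-\omega\,\pa_x\sy .
\end{equation}

\begin{lemma}\label{lem:global}
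If $u_0$ is nondegenerate and \eqref{extra} holds, then $\nabla u$ is bounded on $\{0\le t\le T,\ |\xi|\ge\epsilon\}$.
\end{lemma}

\begin{proof}
By \eqref{uy}, $u_y$ is bounded. By Step 4 above, it remains to bound $u_x$ in the region just described. Differentiating \eqref{newton} and using \eqref{extra} shows that $\sx_{XX}$ is bounded. So is $\Xi_{xx}=-\sx_{XX}/\sx_X^3$.

Integrate $\pa_Y\pa_x\sy=\Xi_{xx}$ from $Y=0$ if $|x|>m$, and from $Y=m$ if $|x|\le m$. In the first case the initial value is $0$. In the second it is taken on a compact subset of $\Omega$, since $|\xi|\ge\epsilon$. Hence $|\pa_x\sy|\lesssim1+Y$. Now \eqref{ux} and \eqref{extra} show that $u_x$ is bounded.
\end{proof}

\begin{lemma}\label{lem:counter}
Let $u^E=p^E_x=0$. For a dense set of data in $\mathcal B$ there is a time $t_1<T$ such that $u_x(t_1,\cdot)$ is unbounded on $\{x\ge n\}$ for every $n$.
\end{lemma}

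\begin{proof}
Here $\sx=X+tu_0$ and $\theta=1/(-u_{0X})_+$. The set $\mathcal B$ is not empty, since it contains $-X\chi(X,Y-1)$. Fix $u_0\in\mathcal B$ and freeze $t=t_1\in(0,T)$. For $x>m$ we have $u_0(\Xi,Y)=(x-\Xi)/t_1$, and \eqref{ux} becomes
\[
t_1u_x=1-\Xi_x+\frac{\Xi_Y}{\Xi_x}\int_0^Y\Xi_{xx}(x,Y')\,dY'.
\]
Let $n$ be a large integer. A smooth, $C^1$-small change of $\Xi$, compactly supported in $(n-\frac12,n+\frac12)\times(0,3)$, corresponds to a compactly supported, $C^1$-small change of $u_0$ of class $C^4$. By a first such change we arrange that $\Xi_Y(n,2)\ne0$. We then add to $\Xi$ the function
\[
\lambda^{-3/2}\cos\big(\lambda(x-n)\big)\,\chi(x-n,Y-1).
\]
As $\lambda\to\infty$ its $C^1$ norm tends to $0$. At $(x,Y)=(n,2)$ it leaves $\nabla\Xi$ unchanged, and it changes the integral by $-\lambda^{1/2}\int\chi(0,\cdot)+o(1)$. So a change of $u_0$ of $C^1$ norm at most $2^{-n}$ achieves $|u_x(t_1,n,y)|\ge n$ for some $y$.

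Do this for every $n\ge n_0$; the supports are disjoint. The resulting datum lies in $\mathcal E^4$, and tends to $u_0$ as $n_0\to\infty$. It has the same $T_b$. For large $n_0$ it also has the same $T$, because $|u_{0X}|<1/(2T)$ on the modified region, both before and after the change.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGK} A. Bolsinov, L. Guglielmi and E. Kudryavtseva, \emph{Symplectic invariants for parabolic orbits and cusp singularities of integrable systems with two degrees of freedom}, arXiv:1802.09910.

\bibitem{CSW} K. W. Cassel, F. T. Smith and J. D. A. Walker, \emph{The onset of instability in unsteady boundary-layer separation}, J. Fluid Mech. 315 (1996), 223--256.

\bibitem{CGIM} C. Collot, T.-E. Ghoul, S. Ibrahim and N. Masmoudi, \emph{On singularity formation for the two dimensional unsteady Prandtl system around the axis}, arXiv:1808.05967.

\bibitem{CGM} C. Collot, T.-E. Ghoul and N. Masmoudi, \emph{Singularities and unsteady separation for the inviscid two-dimensional Prandtl system}, Arch. Ration. Mech. Anal. 240 (2021); arXiv:1903.08244.

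\bibitem{EE} W. E and B. Engquist, \emph{Blowup of solutions of the unsteady Prandtl's equation}, Comm. Pure Appl. Math. 50 (1997), 1287--1293.

\bibitem{ESC} J. W. Elliott, F. T. Smith and S. J. Cowley, \emph{Breakdown of boundary layers: (i) on moving surfaces; (ii) in semi-similar unsteady flow; (iii) in fully unsteady flow}, Geophys. Astrophys. Fluid Dyn. 25 (1983), 77--138.

\bibitem{HH} L. Hong and J. K. Hunter, \emph{Singularity formation and instability in the unsteady inviscid and viscous Prandtl equations}, Commun. Math. Sci. 1 (2003), 293--316.

\bibitem{KM} E. Kudryavtseva and N. Martynchuk, \emph{$C^\infty$ symplectic invariants of parabolic orbits and flaps in integrable Hamiltonian systems}, arXiv:2110.13758.

\bibitem{KVW} I. Kukavica, V. Vicol and F. Wang, \emph{The van Dommelen and Shen singularity in the Prandtl equations}, Adv. Math. 307 (2017), 288--311.

\bibitem{VC} L. L. Van Dommelen and S. J. Cowley, \emph{On the Lagrangian description of unsteady boundary-layer separation. Part 1. General theory}, J. Fluid Mech. 210 (1990), 593--626.

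\bibitem{VS80} L. L. Van Dommelen and S. F. Shen, \emph{The spontaneous generation of the singularity in a separating laminar boundary layer}, J. Comput. Phys. 38 (1980), 125--140.

\bibitem{VS82} L. L. Van Dommelen and S. F. Shen, \emph{The genesis of separation}, in Numerical and Physical Aspects of Aerodynamic Flows, Springer, 1982, 293--311.

\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
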